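\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Does a Charged, Spinning Point Particle Have a Horizon?}

\vspace{8mm}
{\bf Abstract}
\end{center}
Quantum loops add curvature-squared terms to Einstein's action. In the linear
approximation these terms remove the horizon of a light point particle without
charge or spin. We prove that the full nonlinear equations of the corrected
action, coupled to the Maxwell field, have a point-particle solution for every
mass, charge and spin that are small in the units set by the new couplings. It
has no horizon, no ergoregion and no closed timelike curve. Charge and spin put
this solution outside the weak-field regime: near the particle $g_{00}$ diverges
with a power that we compute to leading order.

\vspace{10mm}

General relativity gives a poor account of the field of an elementary particle.
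Without charge or spin that field is a Schwarzschild black hole. With the charge
and spin of an electron it is a Kerr--Newman metric, whose naked ring singularity
is accompanied by closed timelike curves~\cite{carter}. Ward~\cite{ward} proposed
that quantum corrections resolve the first difficulty. From a resummed one-loop
graviton self-energy, kept through fourth order in the momentum, he obtained the
potential
\begin{equation}
\Phi(r)=-\frac{G_NM}{r}\,(1-e^{-ar}),
\label{ward}
\end{equation}
with $a\simeq0.349\,M_{Pl}$ for the known particles; see also
Ref.~\cite{ward2}. Since $\Phi$ is everywhere small when $G_NMa\ll1$, he
concluded from the linearized field equations that no horizon forms. His particle
was a neutral scalar, and spin was set aside as inessential.

All massive particles of the Standard Model (SM) except the Higgs boson have
spin, and most have charge. Does the conclusion hold for them, and does it hold
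in the nonlinear theory? This is not a matter of adding small terms to
(\ref{ward}). At short distance the corrected equations are of fourth order, so a
point mass perturbs the metric by a constant plus $O(r)$. The Coulomb stress of a
point charge behaves as $r^{-4}$ and perturbs it by $O(\ln r)$. A point spin
gives a perturbation of order $r^0$ that depends on direction. In both cases the
nonlinear terms are at least as singular as the linear ones, at every order of
perturbation theory.

Earlier work leaves this question open. Potentials of the form (\ref{ward}) go
back to Stelle~\cite{stelle}, and lead at the linear level to a mass gap for black
hole formation~\cite{gap}. The closest result to ours is that of Salvio and
Veerm\"ae~\cite{sv}, who bound the linearized metric of a light body of any size
by $\int|T_{\mu\nu}|\,d^3x$. They exclude point sources, and this integral is
infinite for a point charge or a point spin. Charged and rotating sources have
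been treated in the linear approximation, mostly in nonlocal
theories~\cite{lin}. Nonlinear static spherical solutions have been studied by
series and numerical integration~\cite{holdom,lpps}, including charged black
holes~\cite{ppt} and vacuum solutions with coupling-dependent
exponents~\cite{gk1}. With rotation there are leading-order candidates for the
interior of a large horizonless object~\cite{holdom2} and near-horizon
geometries~\cite{gk2}. We know of no earlier asymptotically flat solution of the
nonlinear equations that describes a charged or spinning point particle. Here we
construct one with both charge and spin.

We use signature $(-+++)$ and Gaussian units with $\hbar=c=1$, and we take the
action
\begin{equation}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\Big(\frac{\cal L}{G_N}-F_{\mu\nu}F^{\mu\nu}\Big),
\qquad
{\cal L}=R-\frac{C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}}{2m_2^2}+\frac{R^2}{6m_0^2},
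\label{action}
\end{equation}
with arbitrary $m_0,m_2>0$. For $m_0=m_2=a$ its Newtonian potential is
(\ref{ward}). We treat (\ref{action}) exactly. Its field equations~\cite{lpps}
are Maxwell's equations and
${\cal E}_{\mu\nu}\equiv H_{\mu\nu}-8\pi G_NT_{\mu\nu}=0$, where $T_{\mu\nu}$ is
the Maxwell stress tensor and
\begin{equation}
\begin{split}
H_{\mu\nu}&=G_{\mu\nu}-\frac{2}{m_2^2}B_{\mu\nu}
+\frac{1}{3m_0^2}\Big(RR_{\mu\nu}-\tfrac14g_{\mu\nu}R^2
+g_{\mu\nu}\Box R-\nabla_\mu\nabla_\nu R\Big),\\
B_{\mu\nu}&=\tfrac12\Box R_{\mu\nu}-\tfrac16\nabla_\mu\nabla_\nu R
-\tfrac1{12}g_{\mu\nu}\Box R+R_{\mu\rho\nu\sigma}R^{\rho\sigma}
-\tfrac13RR_{\mu\nu}\\
&\qquad-\tfrac14g_{\mu\nu}\big(R_{\rho\sigma}R^{\rho\sigma}-\tfrac13R^2\big).
\end{split}
\label{H}
\end{equation}
For a particle of mass $M$, charge $Q$ and spin $J$ the small parameter is
\begin{equation}
\epsilon=G_Nm_2|M|+\sqrt{G_N}\,m_2|Q|+G_Nm_2^2|J| .
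\label{eps}
\end{equation}
Rescaling lengths and $F$, we set $G_N=m_2=1$, so that $\epsilon=|M|+|Q|+|J|$.
The letter $c$ will denote constants that depend only on $m_0/m_2$. On
$\mathbb{R}\times(\mathbb{R}^3\setminus\{0\})$ we write
\begin{equation}
g=-(e^u dt+w_i\,dx^i)^2+\gamma_{ij}\,dx^idx^j,\qquad \gamma_{ij}=\delta_{ij}+h_{ij},
\label{metric}
\end{equation}
with $u,w,h$ independent of $t$. We put $r=|x|$, $n=x/r$ and
${\bf J}=J\hat z$. The symbols $\nabla$ without an index and $\Delta$ refer to
flat three-space.

What we shall prove is the following. {\em For each value of $m_0/m_2$ there is an
$\epsilon_0>0$ such that, for all real $M,Q,J$ with $\epsilon<\epsilon_0$, the
field equations have an axisymmetric solution $(g,F)$ of the form (\ref{metric}),
with $g$ of class $C^5$ and with these properties.
\begin{itemize}
\item[(i)] It is analytic in $M,Q,J$, and to first order it is the linearized
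field of a point source with this mass, charge and spin. Exactly, it has electric
charge $Q$ and no magnetic charge, it satisfies
\begin{equation}
|h|+|w|+r|\nabla u|\le\frac{c\,\epsilon}{1+r}\qquad(r>0),
\label{bound}
\end{equation}
and it has total mass $M$ and angular momentum $J$:
\begin{equation}
\begin{gathered}
u=-\frac Mr+O\Big(\frac{\ln r}{r^2}\Big),\qquad
h_{ij}=\frac{2M}{r}\delta_{ij}+O\Big(\frac{\ln r}{r^2}\Big),\\
w=\frac{2\,{\bf J}\times n}{r^2}+O\Big(\frac{\ln r}{r^3}\Big)
\qquad(r\to\infty).
\end{gathered}
\label{asym}
\end{equation}
\item[(ii)] As $r\to0$ the fields $r\nabla u$, $w$, $h$ tend to functions of
direction, and $g_{00}=-r^{2p+o(1)}$ with
\begin{equation}
p=-\tfrac12Q^2-\tfrac23J^2+O\big(\epsilon\,(Q^2+J^2)\big).
\label{p}
\end{equation}
\item[(iii)] There is no horizon, ergoregion, closed trapped surface or closed
causal curve. Signals sent from arbitrarily near the particle reach $r=1$ in a
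bounded time $t$.
\end{itemize}}
\noindent No relation among $M$, $Q$ and $J$ is assumed.

We begin with the observation that lets $u$ be unbounded. Hatted indices refer to
the coframe $\theta^{\hat0}=e^udt+w$, $\theta^{\hat\imath}=dx^i$, in which the
metric is ${\rm diag}(-1,\gamma)$. The dual frame acts on stationary functions as
$(0,\partial_i)$, and
\[
d\theta^{\hat0}=du\wedge\theta^{\hat0}+dw-du\wedge w .
\]
Hence $u$ enters the frame components of the connection, the curvature and
$H_{\mu\nu}$ only through its derivatives. We use the field equations in the form
$W_{\mu\nu}=0$, where
\begin{equation}
W_{00}=\sqrt\gamma\,{\cal E}^{\hat0\hat0},\qquad
W_{ij}=\sqrt\gamma\,{\cal E}^{\hat\imath\hat\jmath},\qquad
W_{0j}=-\sqrt{-g}\;{\cal E}^t{}_j .
\label{W}
\end{equation}
Since $\sqrt{-g}=e^u\sqrt\gamma$ and $dt=e^{-u}(\theta^{\hat0}-w)$, we have
\[
W_{0j}=-\sqrt\gamma\,\big[(\gamma_{jk}+w_jw_k){\cal E}^{\hat0\hat k}
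-w_j{\cal E}^{\hat0\hat0}-w_i\gamma_{jk}{\cal E}^{\hat\imath\hat k}\big].
\]
So for small $w,h$ the $W_{\mu\nu}$ are an invertible linear combination of the
frame components of $\cal E$, with coefficients analytic in $w,h$.

We require $u,w,h$ to be invariant under rotations about the $z$ axis and under
$x\to-x$. Under reflection in a plane containing the axis, $u$ and $h$ are to be
invariant and $w$ is to change sign. Then $u$ and $h_{ij}$ are even functions of
$x$, the $w_i$ are odd, and $w$ is parallel to
$\xi=x^1\partial_2-x^2\partial_1$. Sources $f=(f_{00},f_{0i},f_{ij})$ will have
the same symmetries as $\Psi=(u,w_i,h_{ij})$. Every operation below respects
them.

To measure these fields, let $\ell_x=\min(r,1)$ and define the weighted H\"older
norm
\[
\|f\|_{q;\alpha,\beta}=\sup_{x\ne0}\;r^\alpha(1+r)^{\beta-\alpha}\,
\big\|z\mapsto f(x+\ell_xz)\big\|_{C^{q,1/2}(|z|\le1/4)} .
\]
A field of finite norm is $O(r^{-\alpha})$ at the origin and $O(r^{-\beta})$ at
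infinity. Weights add under multiplication. Let $X$ be the Banach space of $\Psi$
with $u\to0$ at infinity, and $Y$ that of sources $f$, with the norms
\begin{equation}
\begin{split}
\|\Psi\|_X&=\|h\|_{5;0,1}+\sum_{j=1}^2\|\nabla^j(u,h)\|_{5-j;j,j+1}
+\sum_{j=0}^2\|\nabla^jw\|_{5-j;j,j+2},\\
\|f\|_Y&=\|(f_{00},f_{ij})\|_{1;4,4}+\|f_{0i}\|_{1;4,5}
+\sup_{\lambda>0}|I_\lambda(f)|,\\
I_\lambda(f)&=\int_{r>\lambda}f_{0i}\,\xi^i\,d^3x .
\end{split}
\label{norms}
\end{equation}
Note that $u$ may grow like $\ln r$ at the origin, and that $I_\lambda$ could do
so if we did not demand otherwise.

The one analytic tool we quote is the interior Schauder estimate~\cite{dn}. For a
constant-coefficient elliptic operator of order $s$, it bounds the $C^{q+s,1/2}$
norm of a solution on a ball by two quantities on the doubled ball: the supremum
of the solution and the $C^{q,1/2}$ norm of the source. We apply it on balls of
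radius $\ell_x/4$, rescaled to unit size. Its constant is then uniform in $x$.

Our first step is to solve Maxwell's equations on a given small $\Psi\in X$. We
use a complex potential $\varphi$, as is customary for stationary
fields~\cite{ernst}. It is invariant under the rotations and reflections above and
satisfies $\varphi(-x)=\overline{\varphi(x)}$. Put
\[
Z=-(d\varphi+\varphi\,du),\qquad
{\cal F}=Z\wedge\theta^{\hat0}+i*_\gamma Z,\qquad F={\rm Re}\,{\cal F}.
\]
The form $\cal F$ is an eigenform of the Hodge operator with eigenvalue $\pm i$,
so both Maxwell equations follow from $d{\cal F}=0$. The $dt$ part of this
equation is $d(e^uZ)=0$, which holds identically. The remainder is
$\partial_iD^i=0$, where
\[
D^i=\sqrt\gamma\,\gamma^{ij}Z_j-i(Z\times w)^i\equiv-\partial_i\varphi+V^i .
\]
We impose $\partial_iD^i=4\pi Q\,\delta^3(x)$, which gives electric charge $Q$ and
no magnetic charge. With $\Gamma_m=e^{-mr}/4\pi r$, this follows from
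\begin{equation}
\varphi=\frac Qr-\int\nabla\Gamma_0(x-y)\cdot V(y)\,d^3y .
\label{maxwell}
\end{equation}
We take the norm
\[
\|\varphi\|=\sum_{j=0}^1\big(\|\nabla^j{\rm Re}\,\varphi\|_{2-j;j+1,j+1}
+\|\nabla^j{\rm Im}\,\varphi\|_{2-j;j+1,j+2}\big).
\]
The field $V$ is linear in $\varphi$, and counting weights gives
\[
\|{\rm Re}\,V\|_{1;2,3}+\|{\rm Im}\,V\|_{1;2,4}\le c\|\Psi\|_X\|\varphi\| .
\]
Normalize the left side to one, and call the integral in (\ref{maxwell}) $v$. Then
$|v|\le c\int|x-y|^{-2}|y|^{-2}d^3y\le c/r$. For $r\ge1$ split the integral at
$|y|=r/2$ and $|y|=2r$. In $\nabla v$, bound the principal value over
$|y-x|<1/4$ by the H\"older norm of $V$. This gives, for $j=0,1$,
\[
|\nabla^j{\rm Re}\,v|\le c\,r^{-2-j}\ln2r,\qquad
|\nabla^j{\rm Im}\,v|\le c\,r^{-2-j},
\]
the second because ${\rm Im}\,V$ is integrable. The Schauder estimate for
$\Delta v=-\partial_iV^i$, applied to $v-v(x)$, completes the bound $\|v\|\le c$.
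Thus (\ref{maxwell}) is solved by a Neumann series. The solution is $Q$ times an
analytic function of $\Psi$, and $\|\varphi\|\le c|Q|$. From now on $F$ is this
field, so that $\nabla_\mu{\cal E}^{\mu\nu}=0$ for every small $\Psi$.

Next we write $W=L\Psi+N(\Psi,Q)$, where $L$ is the linearization at $\Psi=0$,
$Q=0$. We claim that $N$ is an analytic map into $Y$ near the origin of
$X\times\mathbb{R}$, vanishing there to second order.

Each gravitational term of $W$ is an analytic function of $w,h$ times a product
of derivatives of $u,w,h$, with two or four derivatives in all. At the origin each
derivative costs one power of $r$, so every term is $O(r^{-4})$. At infinity a
factor $\nabla^j(u,h)$ is $O(r^{-1-\min(j,2)})$, and $\nabla^jw$ is smaller by one
more power. A term of $N$ has at least two factors and at least two derivatives,
so it is $O(r^{-4})$. The Maxwell terms are quadratic in $Z$ and obey the same
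bounds. Time reversal acts as $(w,\varphi)\to(-w,\bar\varphi)$ and changes the
sign of $W_{0j}$. Every term of $N_{0j}$ therefore contains $w$ or ${\rm Im}\,Z$,
and is $O(r^{-5})$ at infinity. The same counting bounds the H\"older norms.

It remains to bound $I_\lambda(N)$ for $\lambda<1$, where power counting would
allow a logarithm. Conservation of angular momentum excludes it. With
$P^{\mu\nu\rho\sigma}=\partial{\cal L}/\partial R_{\mu\nu\rho\sigma}$, the Noether
identity~\cite{wald} for the Killing field $\xi$ of any axisymmetric metric reads
\[
H^\mu{}_\nu\xi^\nu=\nabla_\nu U^{\mu\nu}-\tfrac12{\cal L}\,\xi^\mu,\qquad
U^{\mu\nu}=P^{\mu\nu\rho\sigma}\nabla_\rho\xi_\sigma
-2\xi_\sigma\nabla_\rho P^{\mu\nu\rho\sigma}.
\]
For the Maxwell field, $\xi^\nu F_{\nu\rho}dx^\rho$ is closed and has no $dt$
component, so it equals $d\psi$ for a function $\psi(x)$. This function is
constant on the positive $z$ axis, where we set it to zero. Since
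$|\nabla\psi|\le c|Q|/r$, integration along great circles gives $|\psi|\le c|Q|$.
Now $\xi^t=0$, $4\pi T^t{}_\nu\xi^\nu=F^{ti}\partial_i\psi$ and
$\partial_i(\sqrt{-g}F^{ti})=0$. Hence
\begin{equation}
W_{0j}\,\xi^j=-\partial_i\big[\sqrt{-g}\,(U^{ti}-2\psi F^{ti})\big].
\label{noether}
\end{equation}
The factor $e^u$ cancels in the bracket, because
$\sqrt{-g}\,U^{ti}=\sqrt\gamma\,(U^{\hat0\hat\imath}-w_jU^{\hat\jmath\hat\imath})$
and likewise for $F$. For $r\le1$ the frame components of $\xi$, its covariant
derivative, $P$ and its covariant derivative are $O(r)$, $O(1)$, $O(r^{-2})$ and
$O(r^{-3})$. So the bracket is $O(r^{-2})$, and its flux through any sphere
$r=\lambda\le1$ is bounded, uniformly in $\lambda$ and analytically in
$(\Psi,Q)$. Subtracting from (\ref{noether}) its linearization, we express
$I_\lambda(N)-I_1(N)$ as a difference of such fluxes. This proves the claim.

We turn to the linear operator. In terms of $k_{00}=-2u$, $k_{0i}=-w_i$,
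$k_{ij}=h_{ij}$ and the linearized Einstein tensor and scalar curvature of $k$, it
is
\begin{equation}
(L\Psi)_{\mu\nu}=(1-\Delta)G^{(1)}_{\mu\nu}
+\tfrac13(m_0^{-2}-1)(\eta_{\mu\nu}\Delta-\partial_\mu\partial_\nu)R^{(1)} .
\label{L}
\end{equation}
Let $K_m=\Gamma_0-\Gamma_m$, so that $-\Delta(1-\Delta/m^2)K_m=\delta^3$. For a
stationary distribution $\tilde f_{\mu\nu}$ with trace
$\tilde\tau=\eta^{\mu\nu}\tilde f_{\mu\nu}$, Stelle's propagator~\cite{stelle}
gives
\begin{equation}
k_{\mu\nu}=2K_1*\big(\tilde f_{\mu\nu}-\tfrac13\eta_{\mu\nu}\tilde\tau\big)
-\tfrac13\eta_{\mu\nu}K_{m_0}*\tilde\tau .
\label{green}
\end{equation}
If $\tilde f$ is conserved, then with
$\Theta=\frac13(\Gamma_{m_0}-\Gamma_1)*\tilde\tau$ one finds
\[
\begin{gathered}
G^{(1)}_{\mu\nu}=\Gamma_1*\tilde f_{\mu\nu}
+(\eta_{\mu\nu}\Delta-\partial_\mu\partial_\nu)\Theta,\qquad
R^{(1)}=-m_0^2\,\Gamma_{m_0}*\tilde\tau,\\
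(1-\Delta)\Theta=\tfrac13(1-m_0^2)\,\Gamma_{m_0}*\tilde\tau ,
\end{gathered}
\]
and (\ref{L}) returns $\tilde f_{\mu\nu}$.

A source $f\in Y$ need not be integrable at the origin. We extend each component
to a distribution by a finite-part subtraction:
\begin{equation}
\langle\tilde f,\chi\rangle=\int d^3y\,f(y)\times
\begin{cases}
\frac12\chi(y)+\frac12\chi(-y)-\chi(0),& f\text{ even},\\[1mm]
\frac12\chi(y)-\frac12\chi(-y)-y\cdot\nabla\chi(0),& f\text{ odd}.
\end{cases}
\label{fp}
\end{equation}
The subtractions renormalize the mass and spin: $\tilde f$ carries no net energy
or angular momentum.

The extension also preserves conservation. Suppose $\partial_jf_{ij}=0$ for $r>0$,
and let $\chi_i$ be smooth and bounded, with bounded derivatives. Then
$\langle\tilde f_{ij},\partial_j\chi_i\rangle=\int f_{ij}\partial_j\chi^*_i$, where
$\chi^*$ is the expression in the second line of (\ref{fp}). As $\chi^*$ is
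$O(r^3)$ at the origin and $O(r)$ at infinity, integration by parts leaves no
boundary term and gives zero. The components $\tilde f_{0i}$ are divergence-free
by symmetry alone.

We now estimate $v=K*\tilde f$, where $K$ is $K_1$ or $K_{m_0}$ and
$\|f\|_Y\le1$. It is given by (\ref{fp}) with $\chi(y)=K(x-y)$. We have
$K\le c/(1+r)$ and $|\nabla^jK|\le c\min(r^{1-j},r^{-1-j})$ for $j\ge1$. Split the
integral at $|y|=r/2$, and use Taylor's theorem on the inner part, to second order
for even $f$ and to third order for odd $f$. For $r\le1$ this gives
\begin{equation}
\begin{aligned}
\text{even:}\quad|\nabla v|&\le c\int_{|y|<r/2}\frac{d^3y}{r^2|y|^2}
+c\int_{|y|>r/2}\frac{d^3y}{|y|^4}\le\frac cr,\\
\text{odd:}\quad\;|v|&\le c\int_{|y|<r/2}\frac{d^3y}{r^2|y|}
+c\,r\int_{|y|>r/2}\frac{d^3y}{|y|^4}+c\,|I_{r/2}(f)|\le c .
\end{aligned}
\label{near}
\end{equation}
In the second line we used $|K(y-x)-K(y+x)|\le cr$. We also used that, by
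symmetry, every moment $\int_{|y|>r/2}y_jf_{0i}$ is zero or
$\pm\frac12I_{r/2}(f)$.

For $r\ge1$, $j\le2$ and even $f$, the inner part of $\nabla^jv$ is at most
$cr^{-3-j}\int_{|y|<r/2}|y|^2|f|$. On $r/2<|y|<2r$ we use $|f|\le cr^{-4}$ and
$\int_{|z|<3r}|\nabla^jK|\le cr^{2-j}\ln2r$. What is left is at most
$cr^{-1-j}\int_{|y|>r/2}|f|$. For odd $f$ the inner part is at most
$cr^{-4-j}\int_{|y|<r/2}|y|^3|f|$, and the outer parts gain a power from
$|f|\le c|y|^{-5}$. Thus
\begin{equation}
|\nabla^jv|\le c\,r^{-2-j}\ln2r\quad(\text{even}),\qquad
|\nabla^jv|\le c\,r^{-3-j}\ln2r\quad(\text{odd}).
\label{far}
\end{equation}
Away from the origin $-\Delta(1-\Delta/m^2)v=f$. We apply the Schauder estimate to
$v-v(x)$ for $r\le1$, and to $v$ minus its affine Taylor polynomial at $x$ for
$r\ge1$. It follows that (\ref{green}) satisfies all the bounds required in $X$
except one: $k_{ij}$ may grow like $\ln r$ at the origin.

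This growth is pure gauge. Let $\bar k_{ij}(r)=\int\rho(|y|)\,k_{ij}(ry)\,d^3y$,
where $\rho$ is smooth, is supported in $1<|y|<2$ and has unit integral. Then
$\bar k$ is smooth in $r$. For $r\le1$ the bound $|\nabla k_{ij}|\le c/r$ gives
$|k_{ij}-\bar k_{ij}|\le c$, and it bounds $(r\partial_r)^q\bar k_{ij}$ for each
$q\ge1$. Choose a smooth $\vartheta(r)$ equal to $1$ for $r\le1$ and to $0$ for
$r\ge2$, and set
\begin{equation}
\begin{gathered}
u=-\tfrac12k_{00},\qquad w_i=-k_{0i},\qquad
h_{ij}=k_{ij}-\partial_i\zeta_j-\partial_j\zeta_i,\\
\zeta_i=\tfrac12\vartheta(r)\,\bar k_{ij}(r)\,x^j .
\end{gathered}
\label{gauge}
\end{equation}
For $r\le1$ we have
$h_{ij}=k_{ij}-\bar k_{ij}-\frac r2(\bar k'_{il}n_ln_j+\bar k'_{jl}n_ln_i)$, which
is bounded. Since $L$ annihilates gauge terms, (\ref{green})--(\ref{gauge}) define
a bounded linear map ${\cal S}:Y\to X$ such that
\begin{equation}
L{\cal S}f=f\qquad\text{whenever}\qquad\partial_jf_{ij}=0 .
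\label{inverse}
\end{equation}

The particle enters through the point source $\tilde f_{00}=8\pi M\delta^3$,
$\tilde f_{0i}=4\pi({\bf J}\times\nabla)_i\delta^3$, $\tilde f_{ij}=0$. For it,
(\ref{green}) gives
\begin{equation}
\begin{gathered}
u=-\frac{4\pi M}{3}(4K_1-K_{m_0}),\qquad
k_{ij}=\frac{8\pi M}{3}(2K_1+K_{m_0})\,\delta_{ij},\\
w=\frac{2[1-(1+r)e^{-r}]}{r^2}\,{\bf J}\times n .
\end{gathered}
\label{linear}
\end{equation}
Let $\Psi_1\in X$ be this field after the change of gauge (\ref{gauge}). Then
$L\Psi_1=0$ for $r>0$ and $\|\Psi_1\|_X\le c\epsilon$. Consider the equation
\begin{equation}
\Psi=\Psi_1-{\cal S}N(\Psi,Q).
\label{fixed}
\end{equation}
Because $N$ vanishes to second order, for small $\epsilon$ the right side is a
contraction on a ball of radius $c\epsilon$ in $X$. Its unique fixed point is
analytic in $M,Q,J$. The norm bound gives (\ref{bound}), and (\ref{linear}) with
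(\ref{far}) gives (\ref{asym}).

We must still show that this fixed point solves the field equations, since
$f=-N(\Psi,Q)$ is not yet known to be conserved. As in other existence proofs for
stationary bodies~\cite{abs}, the Bianchi identity supplies what is missing.
Equation (\ref{fixed}) gives
\[
W=L{\cal S}f-f,\qquad j_i\equiv\partial_kf_{ik}=-\partial_kW_{ik}.
\]
The operator $L$ is bounded from $X$ to the norm $\|\cdot\|_{1;4,3}$, so
$\|W\|_{1;4,3}$ is finite. The spatial frame components of
$\nabla_\mu{\cal E}^{\mu\nu}=0$ express $\partial_kW_{ik}$ as a linear combination
of the undifferentiated $W_{\mu\nu}$. Each coefficient contains one factor
$\nabla u$, $\nabla w$ or $\nabla h$, and has $\|\cdot\|_{1;1,2}$ norm at most
$c\epsilon$. Therefore
\begin{equation}
\|j\|_{1;5,5}\le c\,\epsilon\,\|W\|_{1;4,3}.
\label{bianchi}
\end{equation}
The $j_i$ are odd functions. Define
\[
A_i(x)=-\int\big[\tfrac12\Gamma_0(x-y)-\tfrac12\Gamma_0(x+y)
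+y\cdot\nabla\Gamma_0(x)\big]\,j_i(y)\,d^3y ,
\]
so that $\Delta A_i=j_i$ for $r>0$. The bracket is $O(|y|^3)$ at the origin and
$O(|y|)$ at infinity. So this integral and that for $\nabla A$ converge absolutely
when $|j|\le|y|^{-5}$, and by scaling $|\nabla A|\le cr^{-4}\|j\|_{1;5,5}$. Put
\[
\sigma_{ik}=\partial_iA_k+\partial_kA_i-\delta_{ik}\partial_lA_l,\qquad
\sigma_{0\mu}=0 .
\]
Then $\partial_k\sigma_{ik}=j_i$, and the Schauder estimate for $A-A(x)$ gives
$\|\sigma\|_Y\le c\|j\|_{1;5,5}$. The source $f-\sigma$ is conserved, so
(\ref{inverse}) yields $W=L{\cal S}\sigma-\sigma$. With (\ref{bianchi}),
\[
\|W\|_{1;4,3}\le c\|\sigma\|_Y\le c\,\epsilon\,\|W\|_{1;4,3}.
\]
For small $\epsilon$ this forces $W=0$. We have an exact solution, and (i) is
proved.

Let us now examine the field close to the particle. Call a field with weight
$\alpha$ at the origin {\em conical} if $\lambda^\alpha f(\lambda x)$ converges as
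$\lambda\to0$, in the H\"older class of its norm, on compact subsets of
$\mathbb{R}^3\setminus\{0\}$. The limit $f^\circ$ is homogeneous of degree
$-\alpha$. Those $\Psi$ with conical $\nabla u,w,h$ form a closed subspace
$X^\circ\subset X$, which contains $\Psi_1$. Those $f$ which are conical, and for
which $I_\lambda(f)$ converges, form a closed subspace $Y^\circ\subset Y$.

Each step of our construction preserves these subspaces. In (\ref{maxwell}) and
in the integrals estimated in (\ref{near}), rescale $x$ and $y$ by $\lambda$ and
note that $\lambda^{-1}[K_m(\lambda z)-K_m(0)]\to-m^2|z|/8\pi$. The bounds already
given justify dominated convergence. The Schauder estimate, applied to the
difference of two rescaled solutions, upgrades this to H\"older convergence. For
$r\le1$, (\ref{gauge}) constructs $h$ from $\nabla k$ in a way that commutes with
dilations. Products of conical fields are conical, and the flux in (\ref{noether})
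converges for conical fields.

The fixed point therefore lies in $X^\circ$. The one-form $(du)^\circ$ is closed
and dilation invariant, so its radial component is $p/r$ with $p$ constant. Hence
$u=(p+o(1))\ln r$.

The exponent $p$ is a bounded linear functional on $X^\circ$, so it is analytic in
$M,Q,J$. It is even in $Q$, and it is even in $J$ by time reversal and uniqueness
of the fixed point. Suppose $Q=J=0$. Then $w=0$ and $\Psi_1$ has limit zero. The
limit of ${\cal S}N$ is linear in $N^\circ$, which is at least quadratic in
$\Psi^\circ=((\nabla u)^\circ,h^\circ)$. In the H\"older norm on a fixed annulus
this gives $\|\Psi^\circ\|\le c\|\Psi^\circ\|^2\le c\epsilon\|\Psi^\circ\|$, so
$\Psi^\circ=0$ and $p=0$. To obtain (\ref{p}) we thus need only the coefficients
of $Q^2$ and $J^2$ at $M=0$.

Let $\langle\cdot\rangle$ denote the average over directions. For even conical
$f$, the limit of $v=K_m*\tilde f$ (up to a constant) obeys
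$\Delta^2v=m^2f^\circ$. Since $\Delta^2\ln r=2r^{-4}$, its logarithm has the
coefficient $\frac12m^2\langle r^4f^\circ\rangle$. By (\ref{green}), with $f=-N$
and $\tau$ its trace,
\begin{equation}
p=-\tfrac12\big\langle r^4(f_{00}^\circ+\tfrac13\tau^\circ)\big\rangle
-\tfrac1{12}m_0^2\,\langle r^4\tau^\circ\rangle .
\label{pformula}
\end{equation}
The Coulomb field has $f_{00}=Q^2/r^4$ and $\tau=0$, and contributes
$-\frac12Q^2$.

For the spin we need the four-derivative part of $H_{\mu\nu}$ at second order in
$w={\bf J}\times n$, with $u=h=0$. From (\ref{H}),
$f^\circ_{00}=2B_{\hat0\hat0}+\Delta R/3m_0^2$ and $\tau^\circ=-\Delta R/m_0^2$.
The contribution to $p$ is therefore
$\langle r^4(\frac1{12}\Delta R-B_{\hat0\hat0})\rangle$. Put $b=\nabla\times w$.
The unit Killing field $e=\partial_t$ satisfies
$\nabla_{\hat\imath}e_{\hat\jmath}=-\frac12(dw)_{ij}$ and
$\Box e_\mu=-R_{\mu\nu}e^\nu$. To leading order,
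\[
R=R_{\hat0\hat0}=\tfrac12|b|^2,\qquad R_{\hat0\hat\imath}=\tfrac12\Delta w_i .
\]
Applying the product rule to $\Box(R_{\mu\nu}e^\mu e^\nu)$ gives
\[
e^\mu e^\nu\Box R_{\mu\nu}=\tfrac12\Delta|b|^2+b\cdot\Delta b+\tfrac12|\Delta w|^2 .
\]
With $R_{\rho\sigma}R^{\rho\sigma}=-\frac12|\Delta w|^2$, equation (\ref{H}) then
yields
\[
B_{\hat0\hat0}=\tfrac7{24}\Delta|b|^2+\tfrac12\,b\cdot\Delta b+\tfrac18|\Delta w|^2 .
\]
Here $b=J(\hat z+n\cos\theta)/r$,
$\Delta b=-6J(n\cos\theta-\frac13\hat z)/r^3$ and $\Delta w=-2w/r^2$, so that
\[
\langle r^4\Delta|b|^2\rangle=4J^2,\qquad
\langle r^4\,b\cdot\Delta b\rangle=-\tfrac43J^2,\qquad
\langle r^4|\Delta w|^2\rangle=\tfrac83J^2 .
\]
The contribution is $(\frac16-\frac56)J^2=-\frac23J^2$, which completes the proof
of (ii). In particular $|g_{00}|\to\infty$ at the particle whenever $Q$ or $J$ is
nonzero. No uniform bound on $g_{00}$, of the kind used in Refs.~\cite{ward,sv},
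can hold for these solutions.

For $J=0$ we can check (\ref{p}) by finding $p$ exactly. The fixed point is then
spherically symmetric. After constant rescalings its limit at the origin is the
cone
\[
-r^{2p}dt^2+dr^2+\kappa^{-1}r^2d\Omega^2,\qquad R=2(\kappa-1-p-p^2)/r^2 ,
\]
and it solves the field equations with the Einstein tensor omitted. Their trace is
$\Box R=0$. Since $\Box r^{-2}=2(1-p)r^{-4}$, this forces $\kappa=1+p+p^2$. The
remaining equation, $-2B_{\mu\nu}=8\pi T_{\mu\nu}$, is the conformally invariant
one whose spherical solutions were found by Riegert~\cite{riegert}. Dividing the
metric by $r^2$ gives a product of two surfaces, of Gaussian curvatures
$-(1-p)^2$ and $\kappa$. On the first factor
$B_{\mu\nu}=\frac16[(1-p)^4-\kappa^2]g_{\mu\nu}$ and
$8\pi T_{\mu\nu}=-Q^2\kappa^2g_{\mu\nu}$. Hence, for every $M$ in our range,
\begin{equation}
(1-p)^2=\sqrt{1+3Q^2}\;(1+p+p^2).
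\label{exact}
\end{equation}
Its small root is $p=-\frac12Q^2+O(Q^4)$, in agreement with (\ref{p}).

For the SM we restore units and take $m_0=m_2=a$. Every massive SM particle has
$M<200$~GeV, $Q^2\le1/137$ and $|J|\le1$, so (\ref{eps}) gives
\begin{equation}
\epsilon\le0.086\,\frac{a}{M_{Pl}}+\Big(\frac{a}{M_{Pl}}\Big)^2 .
\label{sm}
\end{equation}
A single upper bound on $a/M_{Pl}$ thus brings all of these values of $M,Q,J$
within our result. For an electron and $a=0.349\,M_{Pl}$, the three terms of
(\ref{eps}) are about $1.5\times10^{-23}$, $0.030$ and $0.061$, and the leading
terms of (\ref{p}) give $p\simeq-0.003$. The mass, which is all that enters
(\ref{ward}), is by far the least important of the three.

We can now settle the causal questions. The Killing field $\partial_t$ has norm
$-e^{2u}<0$ everywhere, so there is no ergoregion. There is no closed trapped
surface either~\cite{ms}: its area would decrease along a future timelike
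direction, whereas $\partial_t$ preserves area. By (\ref{bound}),
\[
g^{\mu\nu}\partial_\mu t\,\partial_\nu t=-e^{-2u}(1-\gamma^{ij}w_iw_j)<0 .
\]
So $t$ increases strictly along future causal curves, and none of them closes.

Since $w$ has no radial component, a curve running outward at fixed $n$ is null
when $dt/dr=e^{-u}\sqrt{\gamma_{ij}n^in^j}$. Such a curve joins every event to the
asymptotic region, so the black hole region is empty. Moreover (\ref{bound}) gives
$e^{-u}\le2r^{-c\epsilon}$ for $r\le1$. The time a signal needs to go from $r_0$ to
$r=1$ is then at most
\[
4\int_{r_0}^1r^{-c\epsilon}dr\le\frac{4}{1-c\epsilon},
\]
however small $r_0$ is. Thus $r=0$ is not a horizon in disguise. It is a point: by
(\ref{bound}) it lies at finite distance, and the spheres around it shrink to zero
area. This proves (iii).

We conclude that, in the exact theory (\ref{action}) and for $\epsilon<\epsilon_0$,
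a point particle with mass, charge and spin has a field that is neither a black
hole nor a source of causality violation.

Several limitations should be stated. We have not computed $\epsilon_0$. The SM
values are covered when $a/M_{Pl}$ is small enough, but we do not claim that
$a=0.349\,M_{Pl}$ qualifies, and the electron numbers above are illustrative.
(Ref.~\cite{ward} offers that value only as an upper bound, which further particle
species would lower.) We have taken (\ref{action}) as given. We do not address its
spin-two ghost, the stability of our solutions, or quantum corrections beyond four
derivatives. The particle remains a singular point, with curvature at most
$O(r^{-2})$, and as in the Schwarzschild case the nonlinear equations hold away
from it. We have omitted non-abelian charges and an intrinsic magnetic moment,
whose $r^{-6}$ stress lies outside $Y$. Finally, the Schwarzschild and Kerr black
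holes still solve (\ref{H}) in vacuum, and we assert uniqueness only for the small
solution of (\ref{fixed}).

\begin{thebibliography}{99}
\bibitem{carter} B. Carter, Phys. Rev. {\bf 174} (1968) 1559.
\bibitem{ward} B.F.L. Ward, {\it Are Massive Elementary Particles Black Holes?},
hep-ph/0305058.
\bibitem{ward2} B.F.L. Ward, hep-ph/0312188; hep-ph/0610232.
\bibitem{stelle} K.S. Stelle, Phys. Rev. D{\bf 16} (1977) 953;
Gen. Rel. Grav. {\bf 9} (1978) 353.
\bibitem{gap} V.P. Frolov, arXiv:1505.00492;
B.L. Giacchini and T. de Paula Netto, arXiv:1806.05664.
\bibitem{sv} A. Salvio and H. Veerm\"ae, arXiv:1912.13333.
\bibitem{lin} L. Buoninfante, G. Harmsen, S. Maheshwari and A. Mazumdar,
arXiv:1804.09624; A.S. Cornell, G. Harmsen, G. Lambiase and A. Mazumdar,
arXiv:1710.02162; J. Boos, J. Pinedo Soto and V.P. Frolov, arXiv:2004.07420;
L. Buoninfante and B.L. Giacchini, arXiv:2005.05355.
\bibitem{holdom} B. Holdom, Phys. Rev. D{\bf 66} (2002) 084010, hep-th/0206219.
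\bibitem{lpps} H. L\"u, A. Perkins, C.N. Pope and K.S. Stelle,
Phys. Rev. D{\bf 92} (2015) 124019, arXiv:1508.00010.
\bibitem{ppt} V. Pravda, A. Pravdov\'a and G. Turner, arXiv:2406.05908.
\bibitem{gk1} B.L. Giacchini and I. Kol\'a\v{r}, arXiv:2509.07317.
\bibitem{holdom2} B. Holdom, arXiv:2208.08461.
\bibitem{gk2} B.L. Giacchini and I. Kol\'a\v{r}, arXiv:2608.09847.
\bibitem{dn} A. Douglis and L. Nirenberg, Commun. Pure Appl. Math. {\bf 8} (1955) 503.
\bibitem{ernst} F.J. Ernst, Phys. Rev. {\bf 168} (1968) 1415;
W. Israel and G.A. Wilson, J. Math. Phys. {\bf 13} (1972) 865.
\bibitem{wald} R.M. Wald, Phys. Rev. D{\bf 48} (1993) R3427;
V. Iyer and R.M. Wald, Phys. Rev. D{\bf 50} (1994) 846.
\bibitem{abs} L. Andersson, R. Beig and B.G. Schmidt,
Commun. Pure Appl. Math. {\bf 63} (2010) 559.
\bibitem{riegert} R.J. Riegert, Phys. Rev. Lett. {\bf 53} (1984) 315.
\bibitem{ms} M. Mars and J.M.M. Senovilla, Class. Quant. Grav. {\bf 20} (2003) L293.
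\end{thebibliography}
\end{document}
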